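# Finding a stable marriage with O(n² log log n) bits of communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice holds the preference lists of $n$ men and Bob holds those of $n$ women. Each input has $\Theta(n^2\log n)$ bits. Gonczarowski, Nisan, Ostrovsky and Rosenbaum proved that finding a stable marriage takes $\Omega(n^2)$ bits of communication. They left open whether $o(n^2\log n)$ bits suffice, even with randomization. We show that they do: the woman-optimal stable marriage can be found with zero error using $O(n^2\log\log n)$ bits in expectation, on every input. The same bound holds for Boolean queries to the two preference profiles.

## 1. Introduction

An *instance* $I=(X,Y)$ consists of complete strict preference lists $X$ of $n$ men and $Y$ of $n$ women. A perfect matching is *stable* if no man and woman prefer each other to their partners. Every instance has a *woman-optimal* stable matching, which gives each woman her best partner over all stable matchings [7]. Alice knows $X$, Bob knows $Y$, and they want to find a stable matching.

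### Previous results

The best known upper bound is $O(n^2\log n)$ bits. It follows by running the Gale–Shapley algorithm [7], or by sending one entire input. The following lower bounds are known.

- Ng and Hirschberg [11] proved that deterministic algorithms need $\Omega(n^2)$ queries for ranks or list entries.
- Chou and Lu [6] proved that deterministic algorithms that query individual bits of list entries need $\Omega(n^2\log n)$ queries.
- Segal [14] proved an $\Omega(n^2)$ bound on deterministic and nondeterministic communication among the participants.
- Gonczarowski, Nisan, Ostrovsky and Rosenbaum [8] proved an $\Omega(n^2)$ bound for randomized two-party protocols. It therefore holds for arbitrary Boolean queries to $X$ and to $Y$.

The authors of [8] point out that the upper bound is linear in the input length, and write:

> "An even slightly sublinear algorithm would therefore be interesting. We indeed do not have any $o(n^2\log n)$ algorithm, even randomized and even in the strong two-party communication model."

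To my knowledge, neither side of this gap has since been improved. Rosenbaum [12] left the analogous gap open for stable roommates in 2025.

### New result

**Theorem.** There is a public-coin protocol that always outputs the woman-optimal stable matching and, on every instance, communicates $O(n^2\log\log n)$ bits in expectation.

A query algorithm can toss the coins and ask for the bits of the protocol one at a time. So $O(n^2\log\log n)$ expected Boolean queries, each addressed to $X$ or to $Y$, also suffice. By symmetry the same bounds hold for the man-optimal matching. Computing both decides whether the stable matching is unique, and whether a given pair is married in every stable matching.

This settles the question of whether sublinear communication is possible, and reduces the gap from $\log n$ to $\log\log n$. It does not decide whether $O(n^2)$ bits suffice. It also does not address deterministic protocols or the pairwise-comparison model (Open Problem 1.1 of [8]). As usual in communication complexity, local computation is unrestricted.

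### Approach and credits

The starting point is the work of Bampis, Dogeas, Erlebach, Megow, Schlöter and Trehan [2]. They measure an algorithm against a certificate for its answer. They certify that a matching is optimal through its *rotation edges*, at most one per man. For a given matching, they find all these edges with set queries by simultaneous binary searches.

We use the same certificate and also narrow many intervals simultaneously, but the matching is unknown. We fix a prior on instances and proceed in three steps.

1. We compare the certificates of two independent samples from the posterior. This shows that the two ends of a certificate edge lie at nearly the same *posterior quantile* of their lists.
2. For each pair, the players exchange the leading bits of the two quantiles until these clearly differ. Together with a cheap clean-up, this halves a potential measuring the uncertainty about the certificate. So $O(\log n)$ such stages suffice.
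3. The transcript is long. However, given either input, *all stages together* can be described with $O(\log\log n)$ bits per pair. Hashing then compresses the protocol.

That certificates for different answers must conflict is a classical idea [1, 3]. The counting step in Lemma 2 is a robust form of the opposition of interests between stable matchings [9]. The quantile picture is related to the geometry of fractional stable matchings [13, 15]. The compression step is standard interactive Slepian–Wolf coding [4, 5, 10], and we include its proof.

Throughout, $n$ is sufficiently large and $L=\lceil\log_2 n\rceil$. All implied constants are absolute.

## 2. Certificates and conflicts

Number each man's list from **best to worst** and each woman's list from **worst to best**. Let $p_v(u)\in\{1,\dots,n\}$ be the position of $u$ in the list of $v$.

For a perfect matching $M$, put $x_v=p_v(M(v))$. Call a pair $(m,w)$ *available* if $p_w(m)>x_w$, that is, if $w$ prefers $m$ to her partner. Put
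$$y_m=\min\{p_m(w):(m,w)\text{ is available}\},$$
with $y_m=n+1$ if there is no such pair. Then $M$ is stable exactly when $y_m>x_m$ for every man $m$.

If $y_m\le n$, the pair $(m,w)$ with $p_m(w)=y_m$ is the *rotation edge* of $m$, and we set $\mathrm{next}(m)=M(w)$. The next lemma is standard [9].

**Lemma 1.** A stable matching is woman-optimal if and only if $\mathrm{next}$ has no cycle.

*Proof.* Given a cycle, match each man on it along his rotation edge. No woman is worse off and some are better off. A pair $(m,w)$ blocking the new matching would be available for $M$ and satisfy $p_m(w)<y_m$, which is impossible. So $M$ is not woman-optimal.

Conversely, suppose $M$ differs from the woman-optimal matching $M^\circ$. Let $C$ be the set of men whose partners differ. For $m\in C$ the pair $(m,M^\circ(m))$ is available, so $m$ has a rotation edge $(m,w)$ with $p_m(w)\le p_m(M^\circ(m))$. If $w$ had the same partner in both matchings, then $(m,w)$ would block $M^\circ$. Hence $\mathrm{next}$ maps $C$ into $C$ and has a cycle. ∎

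From now on, $M,x,y$ refer to the woman-optimal matching of $I$, and primed symbols refer to a second instance $I'$. Iterating $\mathrm{next}$ from a man $m$ ends at a man with no rotation edge. Let $P(m)$ be the set of rotation edges used on the way. Then $|M\cup P(m)|\le 2n$.

The instance $I$ assigns a *score* to each position $r$ in the list of $v$:
$$
s_v(r)=\begin{cases}
3 & r<x_v,\\
2 & r=x_v,\\
1 & v\text{ is a man and }x_v<r<y_v,\\
0 & \text{otherwise.}
\end{cases}
$$
Each $s_v$ is non-increasing. The *type of $(m,w)$ in $I$ against $I'$* combines the positions of $I$ with the scores of $I'$:
$$\bigl(s'_m(p_m(w)),\ s'_w(p_w(m))\bigr).$$
We call the pair

- *tight* if its type is $(3,3)$, $(2,2)$ or $(0,0)$;
- *slack* if its type is $(1,3)$ or $(0,3)$;
- a *conflict* otherwise.

An instance has no conflicts against itself. Indeed, available pairs have type $(0,0)$ and matched pairs have type $(2,2)$. Every other pair has second coordinate $3$ and first coordinate different from $2$.

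Fix $I$, $I'$ and a man $m_0$. Classify the edges of $M$ and $P(m_0)$ by their types in $I$ against $I'$. Classify the edges of $M'$ by their types in $I'$ against $I$. Let $k,\omega,k'$ be the numbers of conflicts in $M,P(m_0),M'$ respectively, and put
$$N(I,I',m_0)=k+k'+\omega .$$

**Lemma 2.** Write $N=N(I,I',m_0)$.

(a) At most $10N$ edges of $M\cup P(m_0)$ are not tight.

(b) If $N=0$, then $x'_{m_0}\le x_{m_0}$. Moreover, the $M$-edge of $m_0$ and his rotation edge, if he has one, each have type $(2,2)$ or $(0,0)$.

*Proof.* Put $\sigma_v=\operatorname{sgn}(x'_v-x_v)$ and $\Delta=\sum_w\sigma_w-\sum_m\sigma_m$.

For $(m,w)\in M$, the difference $\sigma_w-\sigma_m$ is $0$ if the edge is tight, $2$ if it is slack, and at least $-2$ otherwise. So if $M$ has $\psi$ slack edges, then $\Delta\ge2\psi-2k$. Exchanging the instances gives $-\Delta\ge2\psi'-2k'$, where $\psi'$ counts the slack edges of $M'$. Hence $\psi+\psi'\le k+k'$. Thus $M$ and $M'$ together have at most $2(k+k')$ non-tight edges.

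Call a man *regular* if his edges in $M$ and $M'$ are both tight. At most $2(k+k')$ men are irregular. A regular man $m$ satisfies
$$\sigma_m=\sigma_{M(m)},\qquad\text{and}\qquad \sigma_m=1\ \Longrightarrow\ x'_m\ge y_m. \tag{1}$$
For the implication, $\sigma_m=1$ gives $s_m(x'_m)\le1$, and tightness of his $M'$-edge then forces $s_m(x'_m)=0$.

Let $m_0,\dots,m_\ell$ be the men on the path, with rotation edges $f_i=(m_{i-1},M(m_i))$. Let $u_i=1$ if $\sigma_{m_i}=1$, and $u_i=0$ otherwise. Call $i\in\{1,\dots,\ell\}$ *good* if $f_i$ is not a conflict and $m_{i-1},m_i$ are both regular. For a good index, with $f_i=(m,w)$, we have two facts.

- If the second coordinate of the type is at least $2$, then $x'_w\ge p_w(m)>x_w$. So $u_i=1$ by (1).
- If $u_{i-1}=1$, then $x'_m\ge y_m=p_m(w)$ by (1). So the type is $(2,2)$ or $(3,3)$.

Consequently $u_i-u_{i-1}\ge0$ at every good index, and $u_i-u_{i-1}=1$ if in addition $f_i$ is slack.

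Let $g$ count the good indices with $f_i$ slack, and let $\beta$ count the indices that are not good. Summing over $i$ gives $u_\ell-u_0\ge g-\beta$.

Since $y_{m_\ell}=n+1$, (1) shows that $u_\ell=1$ only if $m_\ell$ is irregular. An irregular man spoils at most two indices, and $m_\ell$ spoils at most one. Therefore
$$u_0+g\ \le\ \beta+u_\ell\ \le\ \omega+4(k+k'). \tag{2}$$
The path has at most $g+\beta\le2\omega+8(k+k')$ non-tight edges. Adding those of $M$ proves (a).

If $N=0$, all these edges are tight, and (2) gives $u_0=0$. So the $M$-edge of $m_0$ does not have type $(3,3)$. If $\ell\ge1$, the same argument started at $m_1$ gives $u_1=0$. By the first fact above, $f_1$ then has type $(0,0)$. This proves (b). ∎

## 3. A potential

A *state* consists of a distribution $\mu$ on instances and, for each person $v$ and each $u$ in the list of $v$, an interval $J(v,u)$ of positions. We require $p_v(u)\in J(v,u)$ for every instance in the support of $\mu$.

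Define the mean score, and the *weight* of an interval $D$, by
$$F_v(r)=\mathbb E_\mu\, s_v(r),\qquad W_v(D)=F_v(\min D)-F_v(\max D).$$
The weight is at least the probability that $s_v$ is non-constant on $D$. Singletons have weight zero. For $e=(m,w)$, put
$$\tau(e)=W_m(J(m,w))+W_w(J(w,m)).$$
The *potential* of the state is
$$Z=\mathbb E_\mu\, T(I),\qquad\text{where}\quad T(I)=\max_m\sum_{e\in M\cup P(m)}\tau(e).$$
Always $Z\le12n$. For $I$ in the support and $e=(m,w)$, also define
$$U(I)=\max_{m_0}\ \mathbb E_{I'\sim\mu}\,N(I,I',m_0),\qquad 
\delta_I(e)=\bigl|F_m(p_m(w))-F_w(p_w(m))\bigr|.$$

**Lemma 3.** In every state the following hold.

(a) $\mathbb E_\mu U(I)\le2Z$.

(b) For every $I$ in the support and every man $m$, $\ \sum_{e\in M\cup P(m)}\delta_I(e)\le30\,U(I)$.

(c) Let $I$ be in the support, and let $e$ be a matching edge or rotation edge of $I$. Let $v$ be an end of $e$ and $r$ the position of $e$ in the list of $v$. If $D\ni r$ is an interval with $|D|\ge2$, then $F_v(r)\le3U(I)+2W_v(D)$.

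(d) The most likely value of the vector $(x_m)_m$ has probability at least $1-4nZ$.

*Proof.* (a) Let $I,I'$ be in the support and let $e=(m,w)$. Suppose $s'_m$ is constant on $J(m,w)$ and $s'_w$ is constant on $J(w,m)$. Then the type of $e$ in $I$ against $I'$ equals its type in $I'$ against $I'$, so $e$ is not a conflict. Hence, for fixed $I$ and $I'\sim\mu$, the edge $e$ is a conflict with probability at most $\tau(e)$.

It follows that $U(I)\le T(I)+\mathbb E_{I'}k'$. For independent $I,I'\sim\mu$, symmetry gives $\mathbb E k'=\mathbb E k\le Z$.

(b) Tight types have equal coordinates, so $\delta_I(e)\le3\Pr_{I'}[e\text{ is not tight}]$. Apply Lemma 2(a).

(c) Let $m$ be the man of $e$. By Lemma 2(b), $s'_v(r)\in\{0,2\}$ unless $N(I,I',m)\ge1$. Thus
$$F_v(r)\le3U(I)+2\Pr[x'_v=r].$$
If $x'_v=r$, then $s'_v$ is non-constant on $D$. So the last probability is at most $W_v(D)$.

(d) For independent $I,I'$, Lemma 2(b) and part (a) give $\Pr[x'_m>x_m]\le2Z$ for each man $m$. By symmetry and a union bound, the two vectors are equal with probability at least $1-4nZ$. This collision probability is at most the probability of the most likely value. ∎

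## 4. A deterministic protocol for a fixed prior

Fix a prior $\mu_0$ on instances, known to both players. At any time, the *posterior* is $\mu_0$ conditioned on the transcript so far. Both players can compute it. Set
$$\eta=n^{-3},\qquad \lambda=L^3,\qquad Q=400\lambda n,\qquad \Lambda=8000\lambda L,\qquad S=4L+4 .$$
The protocol has $S$ stages. It starts in the state with distribution $\mu_0$ and all intervals equal to $\{1,\dots,n\}$.

### One stage

Let $F$ and $W$ refer to the posterior at the **start** of the stage. Define
$$\varphi_v(r)=\ln\bigl(1+F_v(r)/\eta\bigr)\in[0,3L],\qquad \operatorname{lev}_v(r)=\lfloor Q\varphi_v(r)\rfloor .$$
These *levels* are non-increasing in $r$. Write them with $K=\lceil\log_2(3LQ+1)\rceil=O(L)$ bits. A *cell* is a nonempty set
$$D_v(j,c)=\{r:\lfloor \operatorname{lev}_v(r)/2^j\rfloor=c\},\qquad 0\le j<K .$$
For fixed $v$ and $j$, the cells partition the list of $v$ into intervals.

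**Exchange.** For a pair $(m,w)$, Alice knows $a=\operatorname{lev}_m(p_m(w))$ and Bob knows $b=\operatorname{lev}_w(p_w(m))$. Initially all pairs are active. For $j=K-1,\dots,0$:

1. Alice sends one message containing bit $j$ of $a$ for every active pair.
2. Bob does the same for $b$.
3. Every active pair with $|\lfloor a/2^j\rfloor-\lfloor b/2^j\rfloor|>\Lambda$ becomes inactive.

If $j$ is the index of the last bit sent for a pair, then
$$|\lfloor a/2^j\rfloor-\lfloor b/2^j\rfloor|\le2\Lambda+1,\qquad\text{and}\qquad j=0\ \text{ or }\ |a-b|>\Lambda2^j. \tag{3}$$
The transcript now shows that
$$p_m(w)\in D(m,w):=D_m(j,\lfloor a/2^j\rfloor),\qquad p_w(m)\in D(w,m):=D_w(j,\lfloor b/2^j\rfloor).$$

**Clean-up.** Call a cell $D$ of $v$ *heavy* if its weight under the **current** posterior exceeds $\lambda W_v(D)$. While some heavy cell has not been opened in this stage, take the first such cell in a fixed order and *open* it. This means that the player holding the list sends one message with the names at all positions of the cell, using $L$ bits per name.

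**New state.** The new distribution is the posterior after the clean-up. The new interval $J(v,u)$ is the singleton $\{p_v(u)\}$ if $D(v,u)$ was opened, and is $D(v,u)$ otherwise. In both cases
$$W^{\rm new}_v(J(v,u))\le\lambda\, W_v(D(v,u)). \tag{4}$$

After stage $S$, the protocol outputs the most likely value of $(x_m)_m$ under the posterior.

### Analysis

**Lemma 4.** Let $R$ be the total size of the cells opened in all stages, and let $\nu$ be the number of messages. Then $\mathbb ER$ and $\mathbb E\nu$ are $O(n^2/L)$, and always $\nu\le n^3$.

*Proof.* Condition on the transcript before a stage, and fix a cell $D$ of $v$. Its current weight is the conditional expectation of $s_v(\min D)-s_v(\max D)\ge0$ given the transcript. It is therefore a nonnegative martingale starting at $W_v(D)$.

By the maximal inequality for nonnegative martingales, it ever exceeds $\lambda W_v(D)$ with probability at most $1/\lambda$. If it starts at zero, it stays zero and the cell is never heavy.

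The cells of one stage have total size $2n^2K$. So $\mathbb ER\le2n^2KS/\lambda=O(n^2/L)$. Finally, $\nu\le2KS+R$ and $R\le2n^2KS$. ∎

**Lemma 5.** A stage that starts with potential $Z$ ends with expected potential at most $Z/2+\eta$. Consequently the protocol errs with probability at most $12/n^2$ under $\mu_0$.

*Proof.* Fix $I$ in the support at the start of the stage, and write $U=U(I)$. Let $e=(m,w)$ be a matching edge or rotation edge of $I$, and let $j$ be the index of its last exchanged bit. Put
$$\rho=2^j/Q,\qquad \gamma=|\varphi_m(p_m(w))-\varphi_w(p_w(m))|\le3L .$$
Since $|a-b|\le Q\gamma+1$, (3) gives
$$\rho\le 1/Q+\gamma/\Lambda\le1 .$$

Let $v$ be either end of $e$. Let $r$ be the position of $e$ in the list of $v$, and let $D$ be the cell found for it by the exchange. On $D$, the function $\varphi_v$ varies by at most $\rho$. Since $F_v+\eta=\eta\exp(\varphi_v)$,
$$W_v(D)\le(\exp(\rho)-1)(F_v(r)+\eta)\le2\rho\,(F_v(r)+\eta).$$

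Let $\Phi$ be the larger of the values of $F+\eta$ at the two ends of $e$. Then
$$\delta_I(e)=\Phi\,(1-\exp(-\gamma))\ge\frac{\Phi\gamma}{1+\gamma}.$$
Hence $\gamma\,(F_v(r)+\eta)\le4L\,\delta_I(e)$. Combining these bounds,
$$W_v(D)\le\frac{2(F_v(r)+\eta)}{Q}+\frac{8L\,\delta_I(e)}{\Lambda}.$$
If $|D|\ge2$, substitute Lemma 3(c) and use $4/Q\le1/2$ to obtain
$$W_v(D)\le\frac{12U+4\eta}{Q}+\frac{16L\,\delta_I(e)}{\Lambda}. \tag{5}$$
If $|D|=1$, then (5) is trivial.

For any man $m_0$, sum (5) over both ends of the at most $2n$ edges of $M\cup P(m_0)$. By (4) and Lemma 3(b), the state reached on input $I$ satisfies
$$T^{\rm new}(I)\le\lambda\left(\frac{48nU+16n\eta}{Q}+\frac{960L\,U}{\Lambda}\right)\le\frac U4+\eta .$$
By the tower property, the expected new potential equals $\mathbb E\,T^{\rm new}(I)$. By Lemma 3(a), this is at most $Z/2+\eta$.

After $S$ stages, the expected potential is at most $12n\cdot2^{-S}+2\eta\le3\eta$. By Lemma 3(d), the error probability is at most $12n\eta=12/n^2$. ∎

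## 5. The transcript has a short description given either input

Let $\Pi$ be the full transcript, with $(X,Y)\sim\mu_0$, and let $H$ denote Shannon entropy. Describing each stage separately would be too expensive. The point of the next proof is that all exchanges only ever locate a position inside intervals, and an intersection of intervals is specified by two endpoints.

**Lemma 6.** $H(\Pi\mid Y)+H(\Pi\mid X)=O(n^2\log\log n)$.

*Proof.* We give a description from which a decoder that knows $Y$ and $\mu_0$ recovers $\Pi$. The argument for a decoder that knows $X$ is identical.

A superscript $t$ denotes the stage. Split the positions into consecutive blocks of length $L^2$, the last possibly shorter. Let $\bar r$ be the first position of the block containing $r$. The description has three parts.

*Part 1: tables.* For every stage $t$ and person $v$, record $\operatorname{lev}^t_v$ at the first position of each block. This takes $2nS\lceil n/L^2\rceil K=O(n^2)$ bits.

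*Part 2: one interval per pair.* For each pair $(m,w)$, record the two endpoints of
$$J^*(m,w)=\bigcap_{t=1}^S D^t(m,w).$$
This is an interval containing $p_m(w)$. Each endpoint $z$ is the corresponding endpoint of $D^t(m,w)=D^t_m(j,c)$ for some $t$. Put $r=p_w(m)$, which the decoder knows, and $b=\operatorname{lev}^t_w(r)$. Encode $z$ by four items.

1. The numbers $t$ and $j$.
2. The integer $d=\operatorname{lev}^t_w(\bar r)-b\ge0$, in a prefix code of length at most $2\log_2(d+1)+1$. Together with the table, this determines $b$.
3. The integer $c-\lfloor b/2^j\rfloor$, which determines $c$. By (3), it has absolute value at most $2\Lambda+1$.
4. The index of $z$ among at most $L^2$ candidates.

To justify item 4, note that a left endpoint is the first position with level below $(c+1)2^j$. A right endpoint is the last position with level at least $c2^j$. Since levels are monotone, the table of $\operatorname{lev}^t_m$ confines either one to at most $L^2$ positions.

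Items 1, 3 and 4 take $O(\log L)$ bits. For item 2, whichever stage $t$ is used,
$$d\le d^*(m,w):=\sum_{t'=1}^S\bigl(\operatorname{lev}^{t'}_w(\bar r)-\operatorname{lev}^{t'}_w(r)\bigr).$$
Fix $w$ and $t'$. As $m$ varies, $r$ takes every position once. The drops of $\operatorname{lev}^{t'}_w$ within the blocks sum to at most $3LQ$. Hence
$$\sum_m d^*(m,w)\le S\cdot L^2\cdot3LQ .$$
So the average of $d^*$ over all pairs is at most $3SL^3Q/n=O(L^7)$. By concavity of the logarithm, Part 2 takes $O(n^2\log L)$ bits in total.

*Part 3: clean-up.* Record Alice's clean-up messages in order. This takes at most $LR$ bits, which is $O(n^2)$ in expectation by Lemma 4.

*Decoding.* Read Parts 1 and 2, and choose any $r^*(m,w)\in J^*(m,w)$ for each pair. Then replay the protocol.

Suppose the transcript has been reproduced up to the start of stage $t$. It determines the posterior, and hence the complete level functions of that stage. Bob's messages are computed from $Y$. For Alice's exchange bits on $(m,w)$, use the bits of $\operatorname{lev}^t_m(r^*(m,w))$. Since $r^*(m,w)\in D^t(m,w)$, these agree with every bit she actually sent, so the pair also stops at the correct time. Her clean-up messages are read from Part 3. By induction, this reproduces $\Pi$.

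The replay determines how many bits of Part 3 to read. So for fixed $Y$ the descriptions are prefix-free, and $H(\Pi\mid Y)$ is at most their expected length. That length is $O(n^2\log L)$. ∎

## 6. Proof of the theorem

### Compression

Insert empty messages so that Alice and Bob alternate. There are then at most $2\nu\le2n^3$ messages. We simulate them one at a time. Put $h=4L$.

For each message, fresh public coins assign an independent random bit string to every possible value of that message. The receiver computes the distribution of the message conditioned on the receiver's own input and the earlier messages. In round $i=1,2,\dots$:

1. The sender transmits the next $2h$ bits of the string assigned to the true message.
2. The receiver looks for a value of conditional probability at least $2^{-ih}$ whose string matches all $2ih$ bits received. If there is one, the receiver accepts the first such value. One reply bit says whether this happened.

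Assume the earlier messages were decoded correctly. Round $i$ has at most $2^{ih}$ candidates, so a wrong value is accepted with probability at most
$$\sum_{i\ge1}2^{ih}\,2^{-2ih}\le2n^{-4}.$$
Thus some message is decoded wrongly with probability at most $4/n$.

Suppose the true message has conditional probability $q$. It needs at most $1+\log_2(1/q)/h$ rounds, and hence at most $3h+3\log_2(1/q)$ bits.

Bob's messages are determined by $Y$ and the earlier transcript. So, by the chain rule, the expected sum of $\log_2(1/q)$ over Alice's messages is $H(\Pi\mid Y)$. Likewise, over Bob's messages it is $H(\Pi\mid X)$. The sum of the cost bounds along the true transcript therefore has expectation at most
$$6h\,\mathbb E\nu+3H(\Pi\mid Y)+3H(\Pi\mid X).$$
By Lemmas 4 and 6, this is at most a number $C=O(n^2\log\log n)$ that does not depend on $\mu_0$.

Stop the simulation after $10C$ bits. A player whose simulated transcript has ended or become inconsistent sends arbitrary bits until then. The reply bits always determine whose turn it is, so this is a well-defined protocol.

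By Markov's inequality and Lemma 5, Alice obtains the correct vector $(x_m)_m$ except with probability
$$\frac1{10}+\frac4n+\frac{12}{n^2}\le\frac13 .$$
She reads the men's partners from her lists and announces them with $nL$ further bits. If she has no vector, she announces an arbitrary matching.

### Removing the prior

Fix the best outcome of the coins. For every prior, this gives a deterministic protocol with worst-case cost $O(n^2\log\log n)$ that finds the woman-optimal matching with probability at least $2/3$ under that prior. The cost bound is the same for all priors.

By Yao's minimax principle [16], some distribution over deterministic protocols of this cost succeeds with probability at least $2/3$ on **every** instance. This is a public-coin protocol.

### Removing the error

The announced answer can be checked exactly with $n^2+1$ bits. It is rejected if it is not a perfect matching. Otherwise, Bob tells Alice which pairs are available. She checks that $y_m>x_m$ for all $m$ and that $\mathrm{next}$ has no cycle, and announces the result. By Lemma 1, this accepts exactly the woman-optimal stable matching.

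Repeat with fresh coins until the check accepts. The expected number of repetitions is at most $3/2$, which proves the theorem. ∎

Together with the lower bound of [8], the randomized communication complexity of finding a stable marriage lies between $\Omega(n^2)$ and $O(n^2\log\log n)$.

## References

1. A. Aho, J. Ullman, M. Yannakakis. On notions of information transfer in VLSI circuits. STOC 1983.
2. E. Bampis, K. Dogeas, T. Erlebach, N. Megow, J. Schlöter, A. Trehan. Competitive query minimization for stable matching with one-sided uncertainty. APPROX 2024. arXiv:2407.10170.
3. M. Blum, R. Impagliazzo. Generic oracles and oracle classes. FOCS 1987.
4. M. Braverman, A. Rao. Information equals amortized communication. FOCS 2011. arXiv:1106.3595.
5. J. Brody, H. Buhrman, M. Koucký, B. Loff, F. Speelman, N. Vereshchagin. Towards a reverse Newman's theorem in interactive information complexity. CCC 2013.
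6. J.-H. Chou, C.-J. Lu. Communication requirements for stable marriages. CIAC 2010.
7. D. Gale, L. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69, 1962.
8. Y. Gonczarowski, N. Nisan, R. Ostrovsky, W. Rosenbaum. A stable marriage requires communication. SODA 2015; *Games and Economic Behavior* 118:626–647, 2019. arXiv:1405.7709.
9. D. Gusfield, R. Irving. *The Stable Marriage Problem: Structure and Algorithms.* MIT Press, 1989.
10. A. Kozachinskiy. On Slepian–Wolf theorem with interaction. arXiv:1506.00617, 2015.
11. C. Ng, D. Hirschberg. Lower bounds for the stable marriage problem and its variants. *SIAM Journal on Computing* 19, 1990.
12. W. Rosenbaum. A quadratic lower bound for stable roommates solvability. arXiv:2502.06464, 2025.
13. A. Roth, U. Rothblum, J. Vande Vate. Stable matchings, optimal assignments, and linear programming. *Mathematics of Operations Research* 18, 1993.
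14. I. Segal. The communication requirements of social choice rules and supporting budget sets. *Journal of Economic Theory* 136, 2007.
15. C.-P. Teo, J. Sethuraman. The geometry of fractional stable matchings and its applications. *Mathematics of Operations Research* 23, 1998.
16. A. Yao. Probabilistic computations: toward a unified measure of complexity. FOCS 1977.
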